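\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathfrak d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The limiting distribution of Van Vleck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

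\begin{document}
\begin{abstract}
We study the Heine--Stieltjes problem for a differential operator of order $k$ whose leading coefficient $Q$ has degree $k+r$. There are $\binom{n+r}{r}$ Van Vleck polynomials $V$ for which the problem has a polynomial solution of degree $n$. We prove that their empirical distribution converges as $n\to\infty$ and that the limit depends only on $Q$. This settles a conjecture of Holst and Shapiro for all $k$, all $r$ and all complex $Q$.

The limit is described by the heights of the zeros of $V$, that is, by their renormalized distances from infinity in the metric $|V/Q|^{1/k}|dz|$. At regular points of its support it is uniform in the action variables. For $r=1$ and simple roots of $Q$, the height of the single zero is, up to a constant, the logarithmic potential of the limit.
\end{abstract}
\maketitle

\section{Introduction}

A linear differential equation with free parameters has a polynomial solution of a given degree only for special values of these parameters. Our subject is the distribution of these values when the degree is large.

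For equations of second order, Heine counted the special values. Stieltjes located them by an electrostatic argument when the singular points are real and the charges are positive, see \cite[\S 6.8]{Sze75}. Complex singular points and equations of higher order have been studied in \cite{MFR10,MFR11,ST10,STT12,Sha11,HS11,Sha26}.

Fix integers $k,r\ge1$ and an operator
\begin{equation}\label{eq:op}
\dd=Q(z)\partial_z^k+\sum_{i=0}^{k-1}Q_i(z)\partial_z^i,\qquad Q(z)=\prod_{l=1}^{k+r}(z-\alpha_l),\qquad \deg Q_i\le i+r,
\end{equation}
with complex polynomial coefficients. It is called a non-degenerate higher Lam\'e operator of Fuchs index $r$. Let $\lambda_n$ be the coefficient of $z^{n+r}$ in $\dd z^n$. A monic polynomial $V$ of degree $r$ is a (normalized) \emph{Van Vleck polynomial} of level $n$ if
\begin{equation}\label{eq:HS}
\dd S=\lambda_nVS
\end{equation}
for some polynomial $S$ of degree $n$, called its \emph{Stieltjes polynomial}. For large $n$ there are $\binom{n+r}{r}$ Van Vleck polynomials, counted with multiplicity \cite{Sha11}. Their empirical distribution is the probability measure
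\[
\mu_n:=\binom{n+r}{r}^{-1}\sum_V\delta_V
\]
on the space of monic polynomials of degree $r$. Holst and Shapiro \cite{HS11} conjectured the following.
\begin{quotation}
\emph{The measures $\mu_n$ converge to a compactly supported probability measure, which depends only on the leading term of $\dd$.}
\end{quotation}

\subsection*{Summary of the Results}
We prove this conjecture and describe the limit $\mu_Q$.
\begin{enumerate}
\item The limit exists for every operator \eqref{eq:op}, also if $Q$ has multiple roots, see Theorem \ref{thm:main}.
\item It is given by a Monge--Amp\`ere product of the ordered heights of the zeros of $V$, and it lives on a set of real dimension at most $r$, see Theorem \ref{thm:description}.
\item Near regular points it has constant density $r!$ in the action variables, see Theorem \ref{thm:description}.
\item The zeros of all Van Vleck polynomials of level $n$ have a limiting distribution, and so do the zeros of all Stieltjes polynomials, see Corollary \ref{cor:zeros}.
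\item For $r=1$ and simple roots we compute the logarithmic potential of $\mu_Q$. The support is connected and can have endpoints only at the roots of $Q$, see Theorem \ref{thm:heun}.
\end{enumerate}

\subsection*{Background}
Three lines of work bear on these results.

\textsc{(i)} The conjecture was known in special cases. In the real setting of Stieltjes, the solutions are labelled by the numbers of zeros of $S$ between consecutive roots of $Q$, and their asymptotics were found in \cite{MFS02}. For complex roots, the Heun case $k=2$, $r=1$ is treated in \cite{ST10,STT12,MFR10,MFR11}. For $r=1$ and arbitrary $k$, Shapiro \cite{Sha26} recently determined the limiting potential outside the convex hull of the roots. He deduced convergence when the roots are collinear and left the general case as a conjecture. For $r\ge2$, the possible limits of individual sequences of solutions are described in \cite{MFR11} for $k=2$ and in \cite{HS11} for all $k$. These descriptions do not say how often each limit occurs. To our knowledge, convergence of $\mu_n$ for complex roots and $r\ge2$ was open even in the classical case $k=2$.

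\textsc{(ii)} A selection rule resembling ours appears in the work of H\"ofert, Jalowy and Kabluchko \cite{HJK25} on the heat flow of polynomial powers, which builds on \cite{BHS24}. There, the exponential size of a polynomial is the height of a single \emph{maximally relevant} saddle point. This point is selected by the sublevel sets of a height function, and higher saddle points may be irrelevant. Zeros accumulate only at ties between heights, and ties are rare because differences of heights have non-vanishing differentials.

Our problem is a system of $r$ equations in $r$ unknowns. The role of the saddle points is played by the zeros of $V$, which are the critical points of the phase $\int(V/Q)^{1/k}dz$. Once $j-1$ of the equations are imposed, the $j-1$ highest of these points become irrelevant, and the next one determines the size of the $j$-th equation. Since no contour integral is available, we derive this selection rule from the differential equation.

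\textsc{(iii)} Several ingredients have known origins. The passage from a differential equation to an algebraic equation for a Cauchy transform, and the convexity of its potential in flat coordinates, are due to Bergkvist and Rullg{\aa}rd \cite{BR02}. They were applied to \eqref{eq:HS} in \cite{HS11}. Our area computation is modelled on Riemann's bilinear relations and on Thurston's area form \cite{Thu98}. Lemma \ref{lem:nomass} is a variant of the support theorems for positive currents in \cite{Bas94,Dem}.

\subsection*{Structure of the Paper}
Section \ref{sec:results} defines the height function and states the theorems. In Section \ref{sec:existence} we prove the selection rule, show that its exceptional sets are small, and deduce convergence. Section \ref{sec:description} contains the explicit descriptions of the limit. We end with an example that can be solved by hand.

\section{Main Results}\label{sec:results}

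We start with the existence of the limit.

\begin{theorem}\label{thm:main}
For every operator \eqref{eq:op}, the measures $\mu_n$ converge weakly to a compactly supported probability measure $\mu_Q$. The limit does not depend on $Q_0,\dots,Q_{k-1}$.
\end{theorem}

To describe $\mu_Q$, let $V$ be monic of degree $r$ and put $R=V/Q$. Denote by $\dist$ the distance in the metric $|R|^{1/k}|dz|$. Since $|R|^{1/k}=|z|^{-1}+O(|z|^{-2})$ at infinity, we can define the \emph{height}
\begin{equation}\label{eq:height}
H(z):=\lim_{\rho\to\infty}\big(\log\rho-\dist(z,\{|\zeta|=\rho\})\big)\in[-\infty,\infty).
\end{equation}
A \emph{ray} is a unit speed path, defined on $[0,\infty)$, along which $H$ increases at unit rate. Thus rays are shortest paths to infinity.

Let $\gamma$ be a path from a zero $p$ of $R$ to infinity that avoids the other zeros and the poles. Its \emph{action} is
\begin{equation}\label{eq:action}
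F_\gamma:=\lim_{z\to\infty,\ z\in\gamma}\Big(\log z-\int_p^zR^{1/k}\,d\zeta\Big),
\end{equation}
where we integrate along $\gamma$ and use the branch with $R^{1/k}\sim1/z$ at infinity. The action is defined modulo $2\pi i$. If $\gamma$ is a ray, then $\Re F_\gamma=H(p)$.

\begin{definition}
A level $c\in[-\infty,\infty)$ is \emph{admissible} if $\max(H,c)$ is subharmonic on $\C$ and $(2\partial_zH)^k=R$ almost everywhere on $\{H>c\}$. Let $\Sigma_Q$ be the set of all $V$ for which $-\infty$ is admissible.
\end{definition}

It is useful to let the roots of $Q$ vary as well. Put $N=k+2r+1$ and write
\[
x=(s,a,t)\in\C\times\C^{k+r}\times\C^r=\C^N,\qquad Q_a(z)=\prod_l(z-a_l),\qquad V_t(z)=\prod_j(z-t_j).
\]
The variable $s$ serves only to make our equations homogeneous. Let
\[
h_1(x)\ge\dots\ge h_r(x)
\]
be the heights $H(t_1),\dots,H(t_r)$ for $R=V_t/Q_a$, in decreasing order. For $1\le l\le k+r$ put $h_{r+l}(x)=\log|a_l-\alpha_ls|$. We use the normalization $dd^c=\frac i\pi\partial\bar\partial$, and $[Z]$ denotes the current of integration over $Z$.

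\begin{theorem}\label{thm:description}
The limit $\mu_Q$ has the following properties.
\begin{enumerate}
\item The recursion $T_0=1$, $T_j=dd^c(h_jT_{j-1})$ defines positive closed currents $T_1,\dots,T_{N-1}$ on $\C^N$. The permutation invariant lift $\tilde\mu_Q$ of $\mu_Q$ under $t\mapsto V_t$ is determined by
\begin{equation}\label{eq:MA}
T_{N-1}=\int[\C\cdot(1,\alpha,t)]\,d\tilde\mu_Q(t).
\end{equation}
\item We have $\supp\mu_Q\subseteq\Sigma_Q$. The set $\{t:V_t\in\Sigma_Q\}$ is covered by countably many real analytic submanifolds of $\C^r$ of real dimension $r$.
\item Let $V\in\Sigma_Q$ be \emph{regular}, in the sense that $QV$ has simple zeros, each zero $t_j$ of $V$ emits exactly two rays $\gamma_j,\tilde\gamma_j$, and these rays meet no other zero of $V$. Then the functions
\[
m_j:=\frac{F_{\gamma_j}-F_{\tilde\gamma_j}}{2\pi i},\qquad j=1,\dots,r,
\]
are holomorphic coordinates near $V$. In this neighborhood, $\mu_Q$ is the measure $r!\,dm_1\cdots dm_r$ on $\{m\in\R^r\}$.
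\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) is the density predicted by the Bohr--Sommerfeld rule that $nm$ should lie close to a translate of $\mathbb Z^r$. Part (1) requires no regularity and determines the whole measure.
\end{remark}

\begin{corollary}\label{cor:zeros}
Take all Van Vleck polynomials of level $n$, with multiplicity. The empirical distribution of their zeros and that of the zeros of their Stieltjes polynomials converge weakly to
\[
\int\frac1r\sum_{V(z)=0}\delta_z\,d\mu_Q(V)\qquad\text{and}\qquad\int\frac{\Delta H}{2\pi}\,d\mu_Q(V),
\]
respectively.
\end{corollary}

For $r=1$ we identify $V=z-t$ with $t\in\C$. Let $u(t)$ be the height of $t$ in its own metric $|(z-t)/Q(z)|^{1/k}|dz|$.

\begin{theorem}\label{thm:heun}
Let $r=1$ and $k\ge2$, and suppose that $Q$ has simple roots.
\begin{enumerate}
\item If $Q(t)\ne0$, then
\[
\int\log|t-\xi|\,d\mu_Q(\xi)=u(t)+\int_0^1\log(1-y^k)\,dy .
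\]
\item The support of $\mu_Q$ consists of the roots of $Q$ and of the points $t$ that emit at least two rays. It is connected.
\item Away from the roots, the support is locally a finite union of real analytic arcs and has no endpoints. On an arc across which the ray switches from $\gamma$ to $\tilde\gamma$, the density with respect to length is $\frac1{2\pi}|\partial_tF_\gamma-\partial_tF_{\tilde\gamma}|$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $r=1$, \cite[Conjecture 1]{Sha26} predicts in addition that the support is a finite tree whose leaves are exactly the roots. We do not prove this refinement. In particular, Theorem \ref{thm:heun} does not exclude cycles.
\end{remark}

\section{Existence of a limiting distribution}\label{sec:existence}

Here we prove Theorem \ref{thm:main}. Until Section \ref{sec:proof}, the letters $Q,V,R,H$ refer to a variable point $x\in\C^N$, so that $Q=Q_a$ and $V=V_t$.

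\subsection{The spectral equations}
Put
\[
\dd_x=Q_a\partial_z^k+\sum_{i<k}s^{i+r}Q_i(z/s)\partial_z^i .
\]
The coefficient $\lambda_m$ of $z^{m+r}$ in $\dd_xz^m$ does not depend on $x$. It is a monic polynomial of degree $k$ in $m$. We always take $n$ so large that $\lambda_n\neq0$ and
\begin{equation}\label{eq:gap}
|\lambda_n-\lambda_m|\ge\tfrac12n^{k-1}(n-m),\qquad 0\le m<n.
\end{equation}

\begin{lemma}\label{lem:remainder}
For each $x$ there is a unique monic polynomial $S$ of degree $n$ such that
\begin{equation}\label{eq:inhom}
\lambda_n^{-1}\dd_xS-VS=\kappa,\qquad \kappa(z)=\kappa_1z^{r-1}+\dots+\kappa_r,
\end{equation}
for some numbers $\kappa_j=\kappa_j(x)$. Moreover, the following holds.
\begin{enumerate}
\item $\kappa_j$ is a homogeneous polynomial of degree $n+j$ in $x$.
\item For $x$ in a compact set there is a constant $A$ such that $|\kappa_j|\le e^{An}$, and $|S(z)|\le|z|^ne^{An/|z|}$ for $|z|\ge1$.
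\item Put $\kappa_{r+l}=a_l-\alpha_ls$. Then $Z_{j,n}:=\{\kappa_1=\dots=\kappa_j=0\}$ has pure codimension $j$ for $j\le N-1$. The set $Z_{N-1,n}$ consists of the lines $\C\cdot(1,\alpha,t)$ for which $V_t$ is a Van Vleck polynomial of $\dd$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S=\sum_mb_mz^{n-m}$, with $b_0=1$ and $b_m=0$ for $m<0$. For $1\le m\le n$, the vanishing of the coefficient of $z^{n+r-m}$ in \eqref{eq:inhom} means that
\begin{equation}\label{eq:rec}
(1-\lambda_{n-m}/\lambda_n)\,b_m=\sum_{l=1}^{k+r}p_{n,m,l}(x)\,b_{m-l}.
\end{equation}
Here $p_{n,m,l}$ is homogeneous of degree $l$, with coefficients bounded uniformly in $n$ and $m$. This gives existence, uniqueness and (1).

By \eqref{eq:gap} we have $m|b_m|\le A'n\sum_l|b_{m-l}|$. Hence $|b_m|$ is at most the coefficient of $\xi^m$ in $\exp(A'n\sum_{l=1}^{k+r}\xi^l/l)$, and (2) follows.

Suppose that $x\in Z_{N-1,n}$ and $s=0$. Then $a=0$ and $\dd_xz^m=\lambda_mz^{m+r}$. Comparing the orders of vanishing at $0$ in $\dd_xS=\lambda_nVS$ gives $V=z^r$, so $x=0$. Thus the $N$ homogeneous polynomials $\kappa_1,\dots,\kappa_{N-1},s$ have no other common zero. This implies (3).
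\end{proof}

The multiplicity of a Van Vleck polynomial is its multiplicity as a solution of $\kappa_1=\dots=\kappa_r=0$, with the coefficients of $V$ as unknowns. In the unknowns $t$, B\'ezout's theorem gives $(n+1)\cdots(n+r)=r!\binom{n+r}r$ solutions, in agreement with the count above.

\subsection{Choice of the relevant saddle point}
We first recall the geometry of the metric. Away from the zeros and poles of $R$, the local primitives $w=\int R^{1/k}dz$ are isometric charts. We call a direction \emph{horizontal} if $R\,dz^k>0$ along it. Let $\ord_p$ be the order of $R$ at $p$, taken negative at poles.
\begin{itemize}
\item If $\ord_p>-k$, then $p$ is a cone point of angle $2\pi(1+\ord_p/k)$.
\item If $\ord_p\le-k$, then $p$ is at infinite distance and $H(z)\to-\infty$ as $z\to p$. For $\ord_p=-k$, a punctured neighborhood of $p$ is a half-cylinder.
\item A neighborhood of infinity is a half-cylinder with chart $w=\log z+O(1/z)$, and $H=\Re w$ there.
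\end{itemize}
The function $H$ is $1$-Lipschitz for $\dist$. If $H(p)$ is finite, then by \eqref{eq:height} the maximum of $H$ on a small metric circle of radius $\rho$ about $p$ is $H(p)+\rho$. So $H$ increases at unit rate along some radius. We call the direction of such a radius \emph{ascending}. The ascending directions are the initial directions of rays.

We use the following result of Bergkvist and Rullg{\aa}rd \cite{BR02}, see also \cite{BB09}.

\begin{lemma}\label{lem:BR}
Let $\sigma$ be subharmonic on a convex domain of the $w$-plane, and suppose that $2\partial_w\sigma$ is almost everywhere a $k$-th root of unity. Then $\sigma$ is convex, and hence the maximum of at most $k$ affine functions.
\end{lemma}

Consider points $x_n\to x$, with $n$ running through a subsequence, and let $S,\kappa$ be as in \eqref{eq:inhom} at $x_n$. The mean of $\frac1n\log|S|$ over $|z|=\rho$ is at least $\log\rho$. By Lemma \ref{lem:remainder}(2) and the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor}, a further subsequence satisfies
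\begin{equation}\label{eq:subseq}
\frac1n\log|S|\to\sigma\ \text{ in }L^1_{\rm loc},\qquad \frac1n\log\|\kappa\|\to c\in[-\infty,\infty),\qquad \frac{\kappa}{\|\kappa\|}\to\hat\kappa\ \text{ if }c>-\infty.
\end{equation}
Here $\sigma$ is subharmonic and $\|\kappa\|=\max_{j\le r}|\kappa_j|$.

\begin{prop}\label{prop:select}
In this situation the level $c$ is admissible at $x$, and $\sigma=\max(H,c)$. If $c>-\infty$, then $\hat\kappa/V$ is holomorphic on the sublevel set $\{H<c\}$.
\end{prop}

\begin{proof}
\emph{Step 1: the gradient of $\sigma$.} By the Riesz decomposition, $C_n:=S'/(nS)$ converges to $2\partial_z\sigma$ in $L^1_{\rm loc}$. For $l\ge1$, summing over the zeros $\zeta$ of $S$, we have
\[
\frac{|C_n^{(l)}(z)|}{l!\,n^l}\le\sum_\zeta(n|z-\zeta|)^{-l-1}\le\Big(\sum_\zeta(n|z-\zeta|)^{-3/2}\Big)^{2(l+1)/3}.
\]
The last sum has integral $O(n^{-1/2})$ over compact sets. So $C_n^{(l)}/n^l\to0$ locally in measure. Since $S^{(i)}/(n^iS)=(C_n+n^{-1}\partial_z)^i1$, equation \eqref{eq:inhom} gives
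\[
\kappa/S\to Q\,(2\partial_z\sigma)^k-V\qquad\text{locally in measure}.
\]
This limit is finite almost everywhere, while $\frac1n\log|\kappa/S|\to c-\sigma$. Therefore $\sigma\ge c$, and $(2\partial_z\sigma)^k=R$ almost everywhere on $\{\sigma>c\}$. On $\{\sigma=c\}$ the gradient vanishes almost everywhere. Hence $\sigma$ is $1$-Lipschitz for $\dist$.

On the circle $|z|=\rho$, the function $\sigma-\log\rho$ is at most $A/\rho$, has non-negative mean and is uniformly Lipschitz in $\arg z$. It follows that $\sigma(z)-\log|z|\to0$ as $z\to\infty$. Now \eqref{eq:height} gives $\sigma\ge H$.

\emph{Step 2: identification of $\sigma$.} By Lemma \ref{lem:BR}, $\sigma$ is locally convex in the charts $w$ on $\{\sigma>c\}$. Start at a point $z$ of this set near which $\sigma$ is affine, and follow the straight horizontal line in the direction of the gradient. By convexity and the Lipschitz bound, $\sigma$ increases at unit rate along this line until it meets a zero or a pole. Only finitely many horizontal lines arrive at each cone point. So for almost every $z$ the line continues forever. Then $\sigma\to+\infty$ along it, so it tends to infinity, and \eqref{eq:height} gives $H(z)\ge\sigma(z)$.

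By continuity $\sigma=H$ on $\{\sigma>c\}$. Thus $\sigma=\max(H,c)$, and $c$ is admissible.

\emph{Step 3: the sublevel set.} Let $V(p)=0$ and $H(p)<c$. Choose $\rho_0$ such that the disk $|z-p|\le3\rho_0$ lies in $\{H<c\}$ and contains no other zero of $V$. Let $M(\rho)$ be the maximum of $|S|/\|\kappa\|$ on $|z-p|=\rho$. Since $\sigma=c$ on the disk, the sub-mean inequality gives $M(2\rho_0)\le e^{o(n)}$.

Solve \eqref{eq:inhom} for $VS$ and use Cauchy's estimates on disks of radius $L/n$, with $L$ a large constant. For large $n$ we obtain
\[
M(\rho)\le A+\tfrac12M(\rho+L/n),\qquad \rho_0\le\rho\le2\rho_0-L/n .
\]
After $\lfloor\rho_0n/L\rfloor$ iterations this gives $M(\rho_0)\le2A+o(1)$. So $S/\|\kappa\|$ is bounded near $p$. By \eqref{eq:inhom}, each of its limits is a holomorphic function $f$ with $Vf=-\hat\kappa$.
\end{proof}

For $1\le j\le r$, let $E_j$ be the set of all $x$ that have an admissible level $c$ with
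\begin{equation}\label{eq:E}
c=-\infty,\qquad\text{or}\qquad c<h_j,\qquad\text{or}\qquad j<r\ \text{ and }\ c=h_j=h_{j+1}.
\end{equation}
The next statement is the selection rule announced in the introduction. We put $Z_{0,n}=\C^N$.

\begin{corollary}\label{cor:select}
Let $1\le j\le r$. If $x_n\in Z_{j-1,n}$ and $x_n\to x\notin E_j$ along a subsequence, then $h_j(x)$ is finite and $\frac1n\log|\kappa_j(x_n)|\to h_j(x)$.
\end{corollary}

\begin{proof}
We may assume \eqref{eq:subseq}. As $x\notin E_j$, the level $c$ is finite and $c\ge h_j$. The non-zero polynomial $\hat\kappa$ has degree at most $r-j$. It vanishes, with multiplicity, at all zeros of $V$ of height less than $c$. Hence $c=h_j$. If $j<r$, then $h_{j+1}<c$, again because $x\notin E_j$. In all cases $\hat\kappa$ has degree exactly $r-j$. So $\kappa_j/\|\kappa\|$ has a non-zero limit.
\end{proof}

\subsection{Analysis of the height function}
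Let $c$ be admissible. Denote by $\Omega$ the set of points of $\{H>c\}$, other than zeros and poles of $R$, near which $H$ is harmonic. On $\Omega$ the function $C:=2\partial_zH$ is a holomorphic branch of $R^{1/k}$, and $dH=\Re(C\,dz)$.

\begin{lemma}\label{lem:structure}
With this notation the following holds.
\begin{enumerate}
\item Let $H(p)>c$. The ascending directions at $p$ are horizontal, and consecutive ones enclose an angle $\theta\le2\pi$. Near $p$, the function $H$ is harmonic except at $p$ and on the bisectors of the angles $\theta<2\pi$. When such a bisector is crossed counterclockwise, $C$ is multiplied by $e^{-i\theta}$. In particular, if $R(p)=0$, then there are at least two ascending directions.
\item For all points of $\Omega$ outside finitely many horizontal lines, the gradient line of $H$ stays in $\Omega$ and tends to infinity. In particular, $\Omega$ is connected.
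\item If $c=-\infty$, then $\ord_p\ge-k$ for all $p$, and $C$ is meromorphic near each $p$ with $\ord_p=-k$. The set $\C\setminus\Omega$ is a finite graph, possibly with isolated vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover a punctured neighborhood of $p$ by finitely many sectors of angle less than $\pi$, and apply Lemma \ref{lem:BR} to each. At small distance $\rho$ from $p$ we get $H=H(p)+\rho\cos\psi$, where $\psi$ is the angle from the gradient to the radial direction. As we turn counterclockwise around $p$, the angle $\psi$ increases at unit speed, except for finitely many jumps. By continuity and convexity, each jump leads from some $\beta\in(0,\pi)$ to $-\beta$, modulo $2\pi$.

The ascending directions are the zeros of $\psi$ modulo $2\pi$. Between two consecutive ones there is either one jump, and then $\theta=2\beta$, or no jump, and then $\theta=2\pi$. At a jump the gradient turns by $\theta$, and $C$ is its complex conjugate. Finally, the cone angle at a zero of $R$ exceeds $2\pi$.

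(2) If $H$ increases at unit rate along a segment through a point of a chart, then only one of the affine functions of Lemma \ref{lem:BR} is maximal at this point. So the lines in Step 2 above stay in $\Omega$ until they meet a zero or a pole.

(3) If $\ord_p<-k$, then $H$ tends to $-\infty$ at $p$ like a negative power of $|z-p|$. This is impossible for a subharmonic function. If $\ord_p=-k$, then $H$ is convex and periodic along the closed geodesics of the half-cylinder, hence constant on them. As a convex function of the axial coordinate with slopes $\pm1$, it is affine near $p$. The last claim follows from this, from (1) and from compactness.
\end{proof}

\subsection{The exceptional sets}
We now show that ties between heights are rare, in the following sense.

\begin{definition}
A subset of $\C^N$ is \emph{$j$-thin} if it is covered by countably many sets of the form
\[
\{x\in O:\Re G_1(x)=\dots=\Re G_j(x)=0\},
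\]
where $G_1,\dots,G_j$ are holomorphic on an open set $O$ and their differentials are linearly independent over $\C$ at each point.
\end{definition}

Divide $\C^N$ into \emph{strata} by prescribing which of the numbers $a_l,t_j$ coincide. A zero of $V$ is \emph{free} if it is not a root of $Q$. A stratum with $f$ distinct free zeros is open in a linear subspace of codimension at least $r-f$. Along a stratum, each action continues to a holomorphic function of the positions $q$ of the zeros and poles of $R$, and
\begin{equation}\label{eq:dF}
\frac{\partial F_\gamma}{\partial q}=\frac{\ord_q}{k}\int_\gamma\frac{R^{1/k}\,dz}{z-q}.
\end{equation}
There is no boundary term, since $R$ vanishes at the initial point of $\gamma$. The same applies to integrals of $R^{1/k}$ over loops and over paths between zeros. We extend these functions off the stratum by a linear projection.

Each stratum is covered by countably many balls, and on each ball there are only countably many such integrals. To prove that a set is $j$-thin it is therefore enough to find, at each of its points, $j$ functions with vanishing real parts and independent differentials among these integrals, their differences and the linear equations of the stratum.

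\begin{lemma}\label{lem:thin}
For $1\le j\le r$, the set $E_j$ is $j$-thin.
\end{lemma}

\begin{proof}
Let $x\in E_j$, with $c$ as in \eqref{eq:E}. Let $I_+$ be the set of free zeros of height greater than $c$, and $I_0$ the set of those of height $c$.

\emph{Step 1: choice of paths.} We draw two paths $\gamma_p,\tilde\gamma_p$ from each $p\in I_+$, in different ascending directions, and one path $\gamma_p$ from each $p\in I_0$. Each path begins with a short ascending segment, makes a much shorter step along a level line of $H$, and then follows a gradient line to infinity. By Lemma \ref{lem:structure}(2) and its proof, for a generic step the path lies in $\Omega$ apart from its initial point. Hence its action has real part $H(p)$.

We can make the paths disjoint except for common initial points. Treat the points $p$ in order of increasing height, and take the first two segments so short that they avoid the paths already drawn. Gradient lines drawn later are too high to meet these segments. Two gradient lines that meet are nested, and a generic step excludes this.

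\emph{Step 2: counting.} We claim that the differentials along the stratum of
\begin{equation}\label{eq:family}
F_{\gamma_p}-F_{\tilde\gamma_p}\quad(p\in I_+),\qquad F_{\gamma_p}\quad(p\in I_0)
\end{equation}
are independent. Granting this, take the equations of the stratum, the first family in \eqref{eq:family}, and differences within the second family. This gives at least
\[
r-f+|I_+|+\max(|I_0|-1,0)
\]
suitable functions. In the first two cases of \eqref{eq:E} we have $f-|I_+|\le r-j$. In the third case $f-|I_+|-|I_0|\le r-j-1$. So there are always at least $j$ functions.

\emph{Step 3: a Cauchy integral.} Suppose that $\sum_\gamma\epsilon_\gamma\,dF_\gamma=0$, where $\epsilon_{\tilde\gamma_p}=-\epsilon_{\gamma_p}$. By \eqref{eq:dF}, the function
\[
G(y):=\sum_\gamma\epsilon_\gamma\int_\gamma\frac{C(z)\,dz}{z-y}
\]
vanishes at every zero and pole $q$ of $R$. It is holomorphic off the paths and jumps by $2\pi i\epsilon_\gamma C$ across $\gamma$. Hence
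\[
K:=G'-\frac{R'}{kR}\,G
\]
has no jumps.

For some $\delta>0$ we have $G(y)=O(|y-q|^\delta)$ near each $q$, and $G(y)\to0$ at infinity. Since the paths can be moved within small sectors at both ends, these bounds also hold for the continuations of $G$ a little across the paths. Cauchy's estimates now give $K(y)=O(|y-q|^{\delta-1})$, and $K(y)\to0$ at infinity. So $K\equiv0$. Consequently $G^k/R$ is constant on each component of the complement of the paths.

\emph{Step 4: the constants vanish.} The curves $\gamma_p\cup\tilde\gamma_p$, $p\in I_+$, cut the plane into regions whose adjacency graph is a finite tree. The paths from $I_0$ do not disconnect these regions. Call a region \emph{active} if $G\not\equiv0$ on it. An active region contains no pole of $R$, since $G$ is holomorphic at the poles.

Truncate an active region by a high level line of $H$, which is a closed geodesic orthogonal to the paths. Let $\theta_p>0$ be the interior angles of the region at the points $p\in I_+$ on its boundary. The two turns of each path cancel, and the curvature inside the region is non-positive. So the Gauss--Bonnet formula gives
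\[
\sum_p(2\pi-\theta_p)\ge2\pi .
\]
Thus $\theta_p<2\pi$ for at least two points $p$.

For such a $p$, the region on the other side of $\gamma_p\cup\tilde\gamma_p$ is active as well. Otherwise the jump relation would give $G=\epsilon C$ on our side of both paths, with one constant $\epsilon\ne0$. But $C\,dz>0$ along both initial segments. Hence continuation of $C$ from one of them through the angle $\theta_p$ gives $e^{\pm i\theta_p}C\ne C$ on the other, a contradiction.

So every active region has at least two active neighbors, which is impossible in a finite tree. Therefore $G\equiv0$, and all $\epsilon_\gamma$ vanish.
\end{proof}

Lemma \ref{lem:thin} uses the freedom to move the roots of $Q$. To return to a prescribed $Q$ we need a second independence statement.

\begin{lemma}\label{lem:area}
Let $c=-\infty$ be admissible, and let $g(z)=\sum_pg_p/(z-p)$, where $p$ runs over the free zeros. Suppose that $gC$ has a primitive $\Phi$ on $\Omega$ which has a single limit at each zero of $R$. Then $g=0$.
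\end{lemma}

\begin{proof}
The function $\Phi$ is holomorphic at infinity. It is also holomorphic at the poles of order $k$, where $gC$ has at most a simple pole and no residue. At the other vertices of the graph $\C\setminus\Omega$ we have $gC=O(|z-p|^{1/k-1})$. So $\Phi$ has a limit within each adjacent sector, and small circles contribute nothing to Stokes' formula
\[
2\int_\Omega|\Phi'|^2=\Im\int_{\partial\Omega}\bar\Phi\,d\Phi .
\]

Let $\Phi_+$ and $\Phi_-$ be the boundary values on the left and on the right of an oriented edge $e$. By Lemma \ref{lem:structure}(1) we have $d\Phi_+=e^{-i\theta_e}d\Phi_-$, where $0<\theta_e<2\pi$. So there is a constant $w_e$ with
\[
\Phi_+-w_e=e^{-i\theta_e}(\Phi_--w_e).
\]
It follows that $\bar\Phi_+d\Phi_+-\bar\Phi_-d\Phi_-=\bar w_e\,d(\Phi_+-\Phi_-)$. Orienting the edges at each vertex $p$ away from $p$, we obtain
\begin{equation}\label{eq:area}
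2\int_\Omega|\Phi'|^2=-\sum_pJ_p,\qquad J_p:=\sum_{e\text{ at }p}\Im\big(\bar w_e\,(\Phi_+-\Phi_-)(p)\big).
\end{equation}

If $p$ is a zero of $R$, then $J_p=0$ by assumption. Let $p$ be any other vertex with at least one edge. Then $\Theta:=\sum_{e\text{ at }p}\theta_e$ is at most the cone angle, so $\Theta\le2\pi$. The arcs
\[
\phi\mapsto w_e+e^{-i\phi}(\Phi_-(p)-w_e),\qquad 0\le\phi\le\theta_e,
\]
taken in the counterclockwise order of the edges, form a closed curve $\Gamma:[0,\Theta]\to\C$. On each arc $w_e=\Gamma-i\Gamma'$. Expanding $\Gamma=\sum_\nu\Gamma_\nu e^{i\nu\phi}$ with $\nu\in\frac{2\pi}{\Theta}\mathbb Z$, we find
\[
J_p=\int_0^\Theta\big(\Im(\bar\Gamma\Gamma')+|\Gamma'|^2\big)\,d\phi=\Theta\sum_\nu(\nu+\nu^2)|\Gamma_\nu|^2\ge0,
\]
because $\nu=0$ or $|\nu|\ge1$. By \eqref{eq:area}, $\Phi'=gC$ vanishes.
\end{proof}

Let $\Sigma\subseteq\C^N$ be the set of all $x$ for which $-\infty$ is admissible.

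\begin{corollary}\label{cor:real}
The set $\Sigma$ is $r$-thin. The functions $G_1,\dots,G_r$ can be chosen such that the matrix $(\partial G_i/\partial t_j)$ is invertible.
\end{corollary}

\begin{proof}
Let $x\in\Sigma$. Consider the integrals of $C\,dz$ over loops in $\Omega$, and over paths in $\Omega$ that begin and end at the same zero of $R$. Their real parts are increments of $H$, so they vanish. Suppose that a vector in the $t$-space annihilates the differentials of these integrals and of the equations of the stratum. Then it moves only the free zeros $p$, with velocities $\dot p$. By \eqref{eq:dF}, Lemma \ref{lem:area} applies with $g_p=\dot p\ord_p$. So the vector is zero, and we can select $r$ of the functions as required.
\end{proof}

\subsection{Limits of intersection currents}
Next we turn the selection rule into weak convergence. Let $\omega=dd^c|x|^2$.

\begin{lemma}\label{lem:nomass}
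Let $W$ be a positive current of bidegree $(j-1,j-1)$ on an open subset of $\C^N$, where $1\le j\le N$. If $dd^cW$ has measure coefficients, then $W$ has no mass on $j$-thin sets.
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(\R)$ with $\varphi''(0)=1$, a test function $\chi\ge0$, and a holomorphic function $G$. Put $\psi_\eps=\eps^2\varphi(\Re G/\eps)$. Then $\psi_\eps\to0$ in $C^1$, and
\[
dd^c\psi_\eps=\frac{i}{4\pi}\varphi''(\Re G/\eps)\,dG\wedge d\bar G.
\]
Test $dd^cW$ against $\chi\psi_\eps\omega^{N-j}$ and let $\eps\to0$. Dominated convergence gives
\[
\int_{\{\Re G=0\}}\chi\,W\wedge i\,dG\wedge d\bar G\wedge\omega^{N-j}=0 .
\]
Now let $dG_1,\dots,dG_j$ be independent. The form $\eta=\sum_li\,dG_l\wedge d\bar G_l$ has $j$ positive eigenvalues, so any $N-j+1$ of its eigenvalues have a positive sum. Hence $\eta\wedge\omega^{N-j}$ locally dominates a positive multiple of $\omega^{N-j+1}$. Summing the identity above over $l$ shows that $W$ has no mass on $\{\Re G_1=\dots=\Re G_j=0\}$.
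\end{proof}

Let $T_{j,n}$ be the current of integration over $Z_{j,n}$, with multiplicities, divided by $\prod_{i\le j}\deg\kappa_i$. Put $w_{j,n}=\log|\kappa_j|/\deg\kappa_j$. By Lemma \ref{lem:remainder}(3) and the Lelong--Poincar\'e formula \cite[Chapter III]{Dem}, the current $w_{j,n}T_{j-1,n}$ has locally finite mass and
\begin{equation}\label{eq:LP}
T_{j,n}=dd^c(w_{j,n}T_{j-1,n}).
\end{equation}
Since $Z_{j,n}$ is a cone, B\'ezout's theorem shows that the mass of $T_{j,n}$ in a ball about $0$ does not depend on $n$.

\begin{prop}\label{prop:currents}
For $1\le j\le N-1$, the function $h_j$ is locally integrable with respect to $T_{j-1}$, and $T_{j,n}\to T_j=dd^c(h_jT_{j-1})$ as $n\to\infty$.
\end{prop}

\begin{proof}
For $1\le l\le k+r$ put
\[
E_{r+l}=\Sigma\cap\{\kappa_{r+1}=\dots=\kappa_{r+l}=0\}.
\]
By Lemma \ref{lem:thin} and Corollary \ref{cor:real}, the set $E_j$ is $j$-thin for every $j\le N-1$. Moreover, along any subsequence,
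\begin{equation}\label{eq:cont}
x_n\in Z_{j-1,n},\quad x_n\to x\notin E_j\qquad\Longrightarrow\qquad w_{j,n}(x_n)\to h_j(x)\in\R .
\end{equation}
For $j\le r$ this is Corollary \ref{cor:select}. For $j>r$, Proposition \ref{prop:select} gives $x\in\Sigma$, so that $x\notin E_j$ forces $\kappa_j(x)\ne0$.

We argue by induction on $j$ and assume that $T_{j-1,n}\to T_{j-1}$. Let $B$ be the closed set of points that have no neighborhood $O$ such that the $w_{j,n}$ are bounded below on $O\cap Z_{j-1,n}$, uniformly for large $n$. By \eqref{eq:cont}, $B\subseteq E_j$. By Lemma \ref{lem:remainder}(2), the $w_{j,n}$ are locally uniformly bounded above. By Lemma \ref{lem:nomass}, the closed current $T_{j-1}$ has no mass on $E_j$.

Thus \eqref{eq:cont} holds at almost every point $x$ with respect to $T_{j-1}$. This is the hypothesis of the extended continuous mapping theorem \cite[Theorem 1.11.1]{vdVW}. We apply it to the positive measures obtained by wedging $T_{j-1,n}$ with strongly positive test forms, and get
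\begin{equation}\label{eq:offB}
w_{j,n}T_{j-1,n}\to h_jT_{j-1}\qquad\text{on }\C^N\setminus B.
\end{equation}

Let $M_n$ be the mass of $|w_{j,n}|T_{j-1,n}$ in the closed unit ball. By homogeneity, its mass in any fixed ball is $O(M_n+1)$. Suppose that $M_n\to\infty$ along a subsequence. Then $-M_n^{-1}w_{j,n}T_{j-1,n}$ has a non-zero positive limit point $W$. By \eqref{eq:LP} we have $dd^cW=0$, and by \eqref{eq:offB} the current $W$ is supported on $B$. This contradicts Lemma \ref{lem:nomass}. So $M_n$ is bounded.

Finally, let $W$ be any limit point of $w_{j,n}T_{j-1,n}$. On a given ball, $AT_{j-1}-W$ is positive for large $A$. By \eqref{eq:LP}, its $dd^c$ has measure coefficients. So by Lemma \ref{lem:nomass}, $W$ has no mass on $B$. Together with \eqref{eq:offB} this gives $W=h_jT_{j-1}$. Hence the whole sequence converges, and we apply $dd^c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
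Let $\tilde\mu_n$ be the permutation invariant lift of $\mu_n$ to $\C^r$. By Lemma \ref{lem:remainder}(3),
\[
T_{N-1,n}=\int[\C\cdot(1,\alpha,t)]\,d\tilde\mu_n(t).
\]
The supports of the $\tilde\mu_n$ are uniformly bounded. Otherwise, unit vectors on some of these lines would converge to a point $(0,0,t)$ with $t\ne0$. By Proposition \ref{prop:select} this point lies in $\Sigma$. But there $R=V_t/z^{k+r}$ has a pole of order greater than $k$, which contradicts Lemma \ref{lem:structure}(3).

By Proposition \ref{prop:currents}, every limit point $\tilde\mu_Q$ of $(\tilde\mu_n)$ satisfies \eqref{eq:MA}. This identity determines $\tilde\mu_Q$, as one sees by projecting the trace measure of $T_{N-1}$ in the unit ball to projective space. So $\tilde\mu_n$ and $\mu_n$ converge. The functions $h_j$ do not involve $Q_0,\dots,Q_{k-1}$, and neither does the limit. \qed

\section{Description of the limiting distribution}\label{sec:description}

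The explicit formulas rest on the stability of rays.

\begin{lemma}\label{lem:stable}
Suppose that all $a_l,t_i$ are distinct and that no ray from $t_j$ meets another zero. Then $t_j$ emits at most $k+1$ rays $\gamma$, and for all nearby $(a,t)$ we have
\[
H(t_j)=\max_\gamma\Re F_\gamma .
\]
The rays from $t_j$ in a nearby configuration are the deformations of those $\gamma$ that attain the maximum.
\end{lemma}

\begin{proof}
A shortest path cannot pass through a pole, which is either a cone point of angle less than $2\pi$ or at infinite distance. So each ray from $t_j$ is straight. It is horizontal, because it is horizontal near infinity. There are $k+1$ horizontal directions at $t_j$.

Fix a high level $M$ and a thin neighborhood $O$ of the rays, up to that level. By compactness there is $\eps>0$ such that every path from $t_j$ to $\{H=M\}$ that leaves $O$ has length at least $M-H(t_j)+\eps$. Nearby metrics are $(1+o(1))$-bi-Lipschitz to the given one, by a map close to the identity which is a translation near each zero and pole. Hence their shortest paths from $t_j$ stay in $O$. These paths are horizontal lines, so they are deformations of the rays $\gamma$. The deformation of $\gamma$ has length $M-\Re F_\gamma$.
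\end{proof}

\subsection{Proof of Theorem \ref{thm:description}}
Part (1) was shown in Section \ref{sec:existence}. Every point of $\supp\mu_Q$ is a limit of Van Vleck polynomials, so (2) follows from Proposition \ref{prop:select} and Corollary \ref{cor:real}.

For (3), suppose that a vector $\dot t$ annihilates all $dm_j$, and put $g=\sum_j\dot t_j/(z-t_j)$. For $z\in\Omega$ define $\Phi(z)=-\int_z^\infty gC\,d\zeta$, integrating along a ray. The ray from $z$ is unique unless it runs into some $t_j$. In that case the two continuations give the same value, by \eqref{eq:dF}. Hence $\Phi$ is continuous, and it is a primitive of $gC$. Each sector of $\Omega$ at $t_j$ contains $\gamma_j$ or $\tilde\gamma_j$, so $\Phi$ has a single limit there. Lemma \ref{lem:area} gives $\dot t=0$. Thus the $m_j$ are coordinates.

By Lemma \ref{lem:stable}, near $(1,\alpha,t)\in\C^N$ the heights
\[
u_j:=H(t_j)=\max(\Re F_{\gamma_j},\Re F_{\tilde\gamma_j})
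\]
are continuous and plurisubharmonic. For locally bounded plurisubharmonic functions $v,v'$, B{\l}ocki's identity \cite{Blo00} states that
\[
dd^c\max(v,v')\wedge dd^c\big(v+v'-\max(v,v')\big)=dd^cv\wedge dd^cv'.
\]
The difference of the two sides does not change if the same function is added to $v$ and $v'$. So the identity extends to differences of continuous plurisubharmonic functions. We can sort $u_1,\dots,u_r$ into $h_1,\dots,h_r$ by repeatedly replacing a pair by its maximum and minimum. Therefore, locally,
\[
T_r=\bigwedge_{j=1}^rdd^cu_j=\bigwedge_{j=1}^rdd^c\max(0,-2\pi\Im m_j)=\int_{\R^r}[m=y]\,dy .
\]

The functions $s,\kappa_{r+1},\dots,\kappa_{N-1},m_1,\dots,m_r$ are local coordinates on $\C^N$. So the remaining steps of the recursion give
\[
T_{N-1}=\int_{\R^r}[m=y,\ a=\alpha s]\,dy.
\]
By \eqref{eq:MA}, $\tilde\mu_Q$ is locally Lebesgue measure on $\{m\in\R^r\}$. The $r!$ orderings of the zeros contribute equally to $\mu_Q$, which proves (3). \qed

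\begin{proof}[Proof of Corollary \ref{cor:zeros}]
The first limit follows from Theorem \ref{thm:main}, since zeros depend continuously on $V$. If Van Vleck polynomials $V_n$ converge to $V$, then by Proposition \ref{prop:select} the zero distributions of their Stieltjes polynomials converge to the probability measure $\frac1{2\pi}\Delta H$. The extended continuous mapping theorem gives the second limit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:heun}}
Let $\Gamma$ be the set of all $t$ with $Q(t)\ne0$ that emit at least two rays. We first show that $\Gamma\subseteq\Sigma_Q$.

Let $t\in\Gamma$. Two rays from $t$ are horizontal, so they split the cone angle $2\pi+2\pi/k$ into two angles of at most $2\pi$. A ray that passes through $t$ can be continued along either of them. It must therefore arrive at an angle of at least $\pi$ to both, which leaves at most two directions of arrival. Hence the rays from almost every $z$ avoid $t$ and are horizontal lines. This gives $(2\partial_zH)^k=R$ almost everywhere.

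If $z'$ lies a little further along a ray from $z$, then $H\ge H(z')-\dist(\cdot,z')$, with equality at $z$. So $H$ is locally semiconvex in the charts $w$. Along almost every line its derivative takes finitely many values and can only jump upwards, so $H$ is locally convex. Being continuous at the cone points, $H$ is subharmonic on $\C$. Thus $\Gamma\subseteq\Sigma_Q$, and $\Gamma$ has area zero by Theorem \ref{thm:description}(2).

(1) Suppose that $Q(t)\ne0$ and $t\notin\Gamma$. Then $(1,\alpha,t)\notin E_1$ by Lemma \ref{lem:structure}(1), and Corollary \ref{cor:select} gives $\frac1n\log|\kappa_1(1,\alpha,t)|\to u(t)$. By \eqref{eq:rec}, the leading coefficient of $\kappa_1$ in $t$ is $\prod_{m<n}(1-\lambda_m/\lambda_n)^{-1}$. By \eqref{eq:gap} and dominated convergence,
\[
\frac1n\sum_{m<n}\log|1-\lambda_m/\lambda_n|\to\int_0^1\log(1-y^k)\,dy.
\]
The potentials of $\mu_n$ converge to that of $\mu_Q$ in $L^1_{\rm loc}$, so the formula holds almost everywhere. By Lemma \ref{lem:stable} both sides are subharmonic away from the roots. Hence they agree there.

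(2) and (3). Away from the roots, $u$ is locally the maximum of finitely many harmonic functions $\Re F_\gamma$. It is harmonic off $\Gamma$. It is not harmonic near any $t\in\Gamma$: otherwise the maximum principle would give $\Re F_\gamma\equiv u$ for two rays, and $\Gamma$ would contain an open set. So $\supp\mu_Q$ coincides with $\Gamma$ away from the roots.

Locally, $\Gamma$ is a semianalytic subset of finitely many nodal sets of non-zero harmonic functions. It is therefore a finite union of analytic arcs and points. Near an endpoint or an isolated point its complement would be connected and dense. Then a single $\Re F_\gamma$ would be maximal throughout, and $u$ would be harmonic. So there are no such points. The density is the jump of the normal derivative of $u$, divided by $2\pi$, which is the stated expression.

Off $\Gamma$ and the roots, the initial direction $e(t)$ of the unique ray is continuous in $t$ and satisfies $e(t)^{k+1}/Q(t)>0$. This is impossible on a punctured disk around a simple root. So every root lies in $\supp\mu_Q$.

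Finally, off the support, the action $F$ of the unique ray defines a single-valued holomorphic function $e^F$ of modulus $e^u$. If a smooth Jordan curve avoids the support, then the mass it encloses equals the winding number of $e^F$ along it. This mass is therefore $0$ or $1$. Hence the support is connected. \qed

\section{Simple example}

Let $k=1$ and $\dd=Q\partial_z$, where $Q$ has simple roots $\alpha_1,\dots,\alpha_{r+1}$. Then $\lambda_n=n$, and the solutions of \eqref{eq:HS} are
\[
S(z)=\prod_l(z-\alpha_l)^{ny_l},\qquad \frac{V(z)}{Q(z)}=\sum_l\frac{y_l}{z-\alpha_l},
\]
where the $ny_l$ are non-negative integers with sum $n$. So $\mu_Q$ is the image of the uniform distribution $r!\,dy_1\cdots dy_r$ on the simplex.

The height is $H(z)=\sum_ly_l\log|z-\alpha_l|$, and the zeros of $V$ are its saddle points. At a regular $V$, the two rays from $t_j$ are the lines of steepest ascent. By the residue theorem, $m_j$ equals, up to sign and an integer, the sum of the $y_l$ on one side of $\gamma_j\cup\tilde\gamma_j$. These $r$ curves cut the plane into $r+1$ regions. By the minimum principle each region contains a root, hence exactly one. The regions form a tree, so the passage from $(y_1,\dots,y_r)$ to $(m_1,\dots,m_r)$ is unimodular. We recover the density $r!\,dm_1\cdots dm_r$ of Theorem \ref{thm:description}(3).

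\end{document}
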